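\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\def\R{{\mathbb R}}
\def\eps{\varepsilon}
\def\cS{{\mathcal S}}
\def\cF{{\mathcal F}}
\def\cT{{\mathcal T}}
\def\cN{{\mathcal N}}
\def\cD{{\mathcal D}}
\def\cK{{\mathcal K}}
\def\cG{{\mathcal G}}
\DeclareMathOperator{\Int}{int}

\title[Classification]{Classification of singular self-similar solutions \\
of a semilinear parabolic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all singular radial positive self-similar solutions of
$u_t-\Delta u=u^p$ for $1<p\leq(n+2)/(n-2)_+$. For larger $p$ the singular
steady state is known to be the only one. The backward profiles form a
one-parameter family, and the forward profiles fill a Jordan domain if
$p>1+2/n$. In the critical case each Fowler singularity belongs to exactly one
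forward profile. Further singular forward profiles exist if and only if
$n\geq7$, and they form a circle of infinite towers of bubbles. We also find
the set of initial traces of the forward solutions, which answers a question
of Naito.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the set of all radial positive self-similar
solutions of
\begin{equation} \label{Fuj}
u_t-\Delta u=u^p,\qquad x\in\R^n\setminus\{0\},
\end{equation}
which are singular at $x=0$. We assume $n\geq2$, $p>1$ and put
$\alpha:=2/(p-1)$. The profile of a forward solution
$t^{-\alpha/2}w(|x|/\sqrt t)$ satisfies
\begin{equation} \label{eqF}
w''+\Bigl(\frac{n-1}r+\frac r2\Bigr)w'+\frac1{p-1}w+w^p=0,\qquad r>0,
\end{equation}
and that of a backward solution $(T-t)^{-\alpha/2}w(|x|/\sqrt{T-t})$ satisfies
\begin{equation} \label{eqB}
w''+\Bigl(\frac{n-1}r-\frac r2\Bigr)w'-\frac1{p-1}w+w^p=0,\qquad r>0.
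\end{equation}
Let $\cS_+$ and $\cS_-$ be the sets of unbounded positive solutions of
\eqref{eqF} and \eqref{eqB}, respectively. We write
$$p_F:=1+\frac2n,\quad p_{sg}:=\frac n{(n-2)_+},\quad
p_S:=\frac{n+2}{(n-2)_+},\quad \ell(w):=\lim_{r\to\infty}r^\alpha w(r).$$
Thus $\ell(w)|x|^{-\alpha}$ is the trace of $u$ at $t=0$ or $t=T$.

With every profile $w$ we associate the function $v(s):=r^\alpha w(r)$,
$s=\log r$. It solves
\begin{equation} \label{eqv}
v''+\Bigl(\beta\pm\frac12e^{2s}\Bigr)v'+f(v)=0,\qquad f(v):=v^p-\gamma v,
\end{equation}
where $\beta:=n-2-2\alpha$, $\gamma:=\alpha(n-2-\alpha)$, and the upper sign
belongs to \eqref{eqF}. If $F(v):=\int_0^vf$, then
\begin{equation} \label{energy}
E:=\frac12v'^2+F(v)\quad\hbox{satisfies}\quad
E'=-\Bigl(\beta\pm\frac12e^{2s}\Bigr)v'^2.
\end{equation}
For $p>p_{sg}$ the constant $L:=\gamma^{1/(p-1)}$ gives the singular steady
state $U_*(r):=Lr^{-\alpha}$, which lies in $\cS_+\cap\cS_-$.
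Dropping the exponential term in \eqref{eqv} we get the equation of radial
steady states of \eqref{Fuj}. For $p=p_S$ we have $\alpha=(n-2)/2$, and this
equation reads
\begin{equation} \label{eqV}
V''-\alpha^2V+V^p=0.
\end{equation}
Its positive solutions are the translates of
$$Q(s):=K(2\cosh s)^{-\alpha},\qquad K:=(n(n-2))^{\alpha/2},$$
which have zero energy, and a two-parameter family of periodic solutions of
negative energy, including the constant $L$, see \cite{Fow31}. For $V$ in this
family we call $U(r)=r^{-\alpha}V(\log r)$ a \emph{Fowler solution}.

We next recall some facts on bounded profiles. If $p\leq p_S$, the only bounded
positive solution of \eqref{eqB} is $\kappa:=(p-1)^{-1/(p-1)}$, see
\cite{GK85}. Let $w_a$ be the solution of \eqref{eqF} with $w_a(0)=a$,
$w_a'(0)=0$. We will use the following result of \cite{HW82,Yan96,DH98} (see
also \cite[Section~20]{QS}).
\begin{itemize}
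\item[(HW)] If $p_F<p<p_S$, there is $a^*\in(0,\infty)$ such that $w_a$ is
positive on $(0,\infty)$ exactly for $0<a\leq a^*$. Moreover, $\ell(w_a)>0$
for $0<a<a^*$, and $\ell(w_{a^*})=0$.
\end{itemize}
For $p>p_F$ put $L^*:=\sup\{\ell(w_a):w_a>0\}$. If $p=p_S$, Naito \cite{Nai08}
showed that a small positive value of $\ell$ is attained by at least two
bounded positive profiles if $n\leq5$, and by exactly one if $n\geq6$.

For $p>p_S$ one has $\cS_+=\cS_-=\{U_*\}$. This is due to Quittner \cite{Q18}
for $\cS_+$ and to Mizoguchi \cite{Mi10} for $\cS_-$. For $p=p_S$, the main
theorem of \cite{Q18} says that $U_*$ is the only $w\in\cS_\pm$ such that
$w-U_*$ changes sign finitely many times. The other results known to us for
$p\leq p_S$ are existence theorems and asymptotic estimates. Backward profiles
different from $U_*$ were found for $p_{sg}<p<p_S$ in \cite{SY11}, and
subcritical singularities of backward profiles were studied in
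\cite{GuK95,XY26}. Singular forward profiles were constructed in
\cite{Sat11,CDNW}. The closest work is the recent preprint \cite{Nai26} of
Naito, according to which $\cS_+$ is infinite for $p_{sg}\leq p\leq p_S$. In
this range $\ell\leq L^*$ on $\cS_+$ (see \cite{Nai12,Nai26}), and it is asked
in \cite{Nai26} whether all values in $(0,L^*]$ occur.

We describe both sets $\cS_\pm$ in the whole remaining range $1<p\leq p_S$,
with no assumption on intersections with $U_*$. From now on $w^p$ means
$|w|^{p-1}w$. Then all solutions of \eqref{eqF} and \eqref{eqB} exist on
$(0,\infty)$, by \eqref{energy} and Gronwall's inequality. We identify a
solution with the point $(w(1),w'(1))\in\R^2$, so that convergence of solutions
is convergence in $C^2_{loc}(0,\infty)$. The bounded component of the
complement of a Jordan curve $\Gamma\subset\R^2$ is denoted by $\Int\Gamma$.

\begin{theorem} \label{thm-back}
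Let $1<p\leq p_S$. For each $\mu>0$ equation \eqref{eqB} has exactly one
solution $\psi_\mu$ with $\ell(\psi_\mu)=\mu$, and
$$\cS_-=\{\psi_\mu:0<\mu<\infty\}.$$
If $p=p_S$, then $\psi_\mu/U\to1$ as $r\to0$ for some Fowler solution $U$, and
$U=U_*$ only for $\mu=L$.
\end{theorem}

\begin{theorem} \label{thm-sub}
If $p\leq p_F$, then $\cS_+=\emptyset$. Let $p_F<p<p_S$. For each $b\geq0$
equation \eqref{eqF} has exactly one solution $Z_b$ with
$r^{n-\alpha}e^{r^2/4}Z_b(r)\to b$ as $r\to\infty$, and $w_{a^*}=Z_{b^*}$ for
some $b^*>0$. The set
$\Gamma:=\{w_a:0\leq a\leq a^*\}\cup\{Z_b:0\leq b\leq b^*\}$
is a Jordan curve, and
$$\cS_+=\Int\Gamma\cup\{Z_b:0<b<b^*\}.$$
\end{theorem}

\begin{theorem} \label{thm-crit}
Let $n\geq3$ and $p=p_S$.

{\rm(i)} For each Fowler solution $U$ there is exactly one solution $w$ of
\eqref{eqF} with $w/U\to1$ as $r\to0$. The set $\cF$ of these solutions is
contained in $\cS_+$.

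{\rm(ii)} Let $n\leq6$. Put $a_0:=0$ if $n\leq5$ and $a_0:=2/5$ if $n=6$. Then
$w_a\to w_{a_0}$ as $a\to\infty$, the set $\Gamma:=\{w_a:a\geq a_0\}$ is a
Jordan curve, and
$$\cS_+=\cF=\Int\Gamma.$$

{\rm(iii)} Let $n\geq7$ and $\theta:=(n-2)/(n-6)$. For every $a>1$ the limit
$$W_a:=\lim_{k\to\infty}w_{a^{\theta^k}}\qquad(k\in{\mathbb N})$$
exists, and $W_a=W_b$ if and only if $\log b/\log a$ is an integer power of
$\theta$. The set $\Gamma:=\{W_a:a>1\}$ is a Jordan curve, it is the set of
limit points of $w_a$ as $a\to\infty$, and
$$\cS_+=\cF\cup\Gamma,\qquad\cF=\Int\Gamma.$$
Each $W_a$ is an infinite tower of bubbles: $\liminf_{r\to0}r^\alpha W_a(r)=0$,
and $r^\alpha W_a(r)$ has consecutive local maxima at points $r_k\to0$ with
$$r_{k+1}/r_k^\theta\to c(n)>0,\qquad
r_k^\alpha W_a(r_kr)\to K(1+r^2)^{-\alpha}\quad(r>0).$$
\end{theorem}

\begin{theorem} \label{thm-trace}
Let $p_F<p\leq p_S$, let $\Gamma$ be the curve in Theorem~\ref{thm-sub} or
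\ref{thm-crit}, and put $\ell_-:=\min_\Gamma\ell$, $\ell_+:=\max_\Gamma\ell$.
Then
$$\ell(\cS_+)=\begin{cases}
[0,L^*)&\hbox{if }p<p_S,\\
(0,L^*)&\hbox{if }p=p_S,\ n\leq5,\\
(\ell_-,L^*)&\hbox{if }p=p_S,\ n=6,\\
[\ell_-,\ell_+]&\hbox{if }p=p_S,\ n\geq7,
\end{cases}$$
and each interior value is attained by uncountably many $w\in\cS_+$. In the
last two cases $0<\ell_-<L<\ell_+$. In the last case $\ell_+<L^*$, and each
value in $(\ell_-,\ell_+)$ is also attained by infinitely many bounded positive
solutions of \eqref{eqF}.
\end{theorem}

Theorems~\ref{thm-back} and \ref{thm-crit} contain the critical case of the
theorem in \cite{Q18}, and show that its additional assumption is needed for
both equations. Theorem~\ref{thm-trace} answers the question from \cite{Nai26}.

It is also stated in \cite[Theorem~1.2]{Nai26} that
$\liminf_{r\to0}r^\alpha w(r)>0$ for all $w\in\cS_+$ if $p=p_S$.
Theorem~\ref{thm-crit} confirms this for $n\leq6$ and disproves it for
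$n\geq7$. The discrepancy appears to come from formula (2.3) of that preprint,
where the exponential term has the sign belonging to \eqref{eqB}. This reverses
the monotonicity of the energy. We use no result of \cite{Nai26}.

Theorems~\ref{thm-back} and \ref{thm-sub} rest on a pointwise form of the
Pohozaev identity of Giga and Kohn \cite{GK85}. Theorem~\ref{thm-crit} uses the
energy \eqref{energy}, as in \cite{Q18}, together with $C^1$ estimates of
Shilnikov type for the passage near the saddle point of \eqref{eqV}.
Singularities of multi-bump type are known for other perturbations of the
critical elliptic equation, see \cite{CL99,CRV}. Time-dependent sign-changing
towers were constructed for $n\geq7$ in \cite{dPMW}, and bubbles were glued to
forward self-similar solutions for $n=6$ in \cite{HTZ}.

\section{Proof of Theorem~\ref{thm-back}}

Lemmas~\ref{lem-P} and \ref{lem-Fow} concern both equations. Set
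$$\rho(r):=r^{n-1}e^{\pm r^2/4},\qquad g(w):=w^p\pm\frac w{p-1},\qquad
G(w):=\int_0^wg,$$
so that \eqref{eqF} and \eqref{eqB} become $(\rho w')'=-\rho g(w)$. If $w$ is
bounded near $r=0$, then $\rho w'$ has a limit there. This limit is zero since
$\int_0r^{1-n}\,dr=\infty$, and so $w'=O(r)$. In particular, bounded solutions
of \eqref{eqF} are of the form $w_a$.

\begin{lemma} \label{lem-P}
Let $w$ solve \eqref{eqF} or \eqref{eqB}, let
$\delta:=\frac n{p+1}-\frac{n-2}2$ and
$$P:=\rho\Bigl(\frac r2w'^2+\frac r{p+1}|w|^{p+1}
+\frac{2n\pm r^2}{2(p+1)}ww'\pm\frac r{p^2-1}w^2\Bigr).$$
Then
\begin{equation} \label{Poh}
P'=\Bigl(\delta\mp\frac{p-1}{4(p+1)}r^2\Bigr)\rho w'^2.
\end{equation}
Moreover, $P\geq0$ at each zero of $w$, and $P(0+)=0$ if $w$ is bounded
near~$0$.
\end{lemma}

\begin{proof}
With $q:=(r\rho)'/\rho=n\pm r^2/2$ we have
$$\begin{aligned}
\bigl(r\rho(\tfrac12w'^2+G(w))\bigr)'
 &=\rho\bigl((1-\tfrac q2)w'^2+qG(w)\bigr),\\
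\bigl(q\rho ww'\mp\tfrac12r\rho w^2\bigr)'
 &=q\rho\bigl(w'^2-wg(w)\mp\tfrac12w^2\bigr)
 =q\rho\bigl(w'^2-(p+1)G(w)\bigr).
\end{aligned}$$
Dividing the second identity by $p+1$ and adding the first gives \eqref{Poh}.
The remaining assertions follow from the definition of $P$.
\end{proof}

Statements like the next one are known from the supercritical case,
cf.~\cite{Mi09}. We give a proof valid for all $p>1$.

\begin{lemma} \label{lem-Binf}
If $w\not\equiv\kappa$ is a positive solution of \eqref{eqB}, then $\ell(w)$
exists and $0<\ell(w)<\infty$.
\end{lemma}

\begin{proof}
The function $H:=\frac12w'^2+G(w)$ is nondecreasing for
$r\geq r_0:=\sqrt{2(n-1)}$. As $r\to\infty$,
\begin{equation} \label{rho}
\int_r^\infty\rho=\Bigl(\frac2r+O(r^{-3})\Bigr)\rho(r),\qquad
\int_r^\infty(t-r)\rho(t)\,dt=O(r^{-2})\rho(r).
\end{equation}
Suppose that $H(r_1)>0$ for some $r_1\geq r_0$. At any critical point beyond
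$r_1$ we have $G(w)>0$, hence $w>\kappa$ and $w''<0$. So $w$ is eventually
monotone, with a limit $w_\infty\leq\infty$. If $w_\infty<\infty$, then
$w'^2=2(H-G(w))$ has a limit, necessarily zero, and $G(w_\infty)>0$. Thus
$w_\infty>\kappa$ in any case. If $w$ eventually decreases, then
$w''\leq-g(w)\leq-c<0$ for large $r$, which is impossible. If it eventually
increases, then $\rho w'\geq\int_r^\infty\rho g(w)\geq\rho g(w)/r$ for large
$r$, which contradicts $\int^\infty d\xi/g(\xi)<\infty$.

Hence $H\leq0$ on $[r_0,\infty)$, so $w$ and $w'$ are bounded there and
\begin{equation} \label{wprime}
\rho(r)w'(r)=\int_r^\infty\rho g(w).
\end{equation}
In particular $w'\to0$. Therefore $G(w)$ converges, and so does $w$, because
the level sets of $G$ are finite. By \eqref{wprime} we have
$rw'\to2g(w_\infty)$, which forces $w_\infty\in\{0,\kappa\}$. If
$w_\infty=\kappa$, then the nondecreasing function $H$ tends to $\min G$, and
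$w\equiv\kappa$. Thus $w\to0$.

Now \eqref{wprime} gives $-Cw/r\leq w'<0$ for large $r$, hence
$|g(w(t))-g(w(r))|\leq Cw(r)(t-r)/r$ for $t>r$. Inserting this in
\eqref{wprime} and using \eqref{rho} we obtain
$$rw'/w=-\alpha+2w^{p-1}+O(r^{-2}).$$
So $w=O(r^{-\alpha/2})$, and $(\log(r^\alpha w))'$ is integrable at infinity.
\end{proof}

\begin{lemma} \label{lem-Fow}
Let $p=p_S$ and consider either \eqref{eqF} or \eqref{eqB}. The finite limit
$E_0:=\lim_{s\to-\infty}E(s)$ exists for each solution and depends continuously
on it. For each Fowler solution $U$ there is exactly one solution $w$ with
$w/U\to1$ as $r\to0$. The solutions obtained in this way are exactly those
which are positive near $r=0$ and satisfy $E_0<0$.
\end{lemma}

\begin{proof}
The first assertion follows from $|E'|\leq e^{2s}(E-F(L))$.

Let $\Phi_s$ be the flow of \eqref{eqV} on
$\cD:=\{y\in\R^2:y_1>0,\ \frac12y_2^2+F(y_1)<0\}$, and let
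$\cD_c\subset\cD$ be the compact invariant set where the energy is at most
$-c<0$. The periods of the orbits in $\cD_c$ lie between two positive
constants (to the center $(L,0)$ we assign the period $2\pi/\sqrt{f'(L)}$).
Each monodromy matrix $M$ has determinant $1$ and eigenvalue $1$, so
$M^k={\rm Id}+k(M-{\rm Id})$ for $k\in{\mathbb Z}$. Hence
$|D\Phi_s|\leq C(1+|s|)$ on $\cD_c$, and the variation of constants formula
gives $|D^2\Phi_s|\leq C(1+|s|)^4$.

As long as $(v,v')\in\cD$, put $y:=\Phi_{-s}(v,v')$. Then \eqref{eqv} is
equivalent to
$$\frac{dy}{dr}=Y(r,y):=\mp\frac r2\,D\Phi_{-s}(\Phi_sy)
\binom{0}{(\Phi_sy)_2},\qquad s=\log r.$$
On $\cD_c$ we have $|Y|+|D_yY|\leq Cr(1+|\log r|)^5$. The initial value problem
at $r=0$ is therefore uniquely locally solvable for each $y(0)\in\cD$. Since
$y(r)-y(0)=O(r)$, its solution satisfies $(v,v')(s)-\Phi_s(y(0))\to0$ as
$s\to-\infty$. Conversely, if $w$ is positive near zero and $E_0<0$, then
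$y(r)$ stays in some $\cD_c$ as $r\to0$, so $y(0)\in\cD$ exists.

Finally, assume $v/V\to1$ as $s\to-\infty$, where $V$ is a positive periodic
solution of \eqref{eqV}. Since $v''$ is bounded near $-\infty$, also
$v'-V'\to0$. So $E_0$ is the energy of $V$, and $y(0)$ exists. The periodic
functions $(V,V')$ and $\Phi_s(y(0))$ have the same period and their difference
tends to zero. Thus $y(0)=(V,V')(0)$, which proves uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-back}]
Write \eqref{eqv} as $(\omega v')'=-\omega f(v)$, where
$\omega:=\exp(\beta s-e^{2s}/4)$. If $v$ is bounded near $+\infty$, then
$\omega v'$ has a limit, which must be zero. So $\ell(w)=\mu$ if and only if
$v$ is a bounded solution of
$$v(s)=\mu-\int_s^\infty\frac1{\omega(t)}\int_t^\infty\omega f(v)\,d\tau\,dt$$
near $+\infty$. Since $\omega(t)^{-1}\int_t^\infty\omega=O(e^{-2t})$, the
contraction principle gives existence and uniqueness of $\psi_\mu$.

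Both $\psi_\mu$ and $\psi_\mu'$ are bounded at infinity, so $P(\infty)=0$. As
$\delta\geq0$ and $\psi_\mu$ is not constant near infinity, \eqref{Poh} shows
that $P$ is nondecreasing and negative on $(0,\infty)$. By Lemma~\ref{lem-P},
$\psi_\mu$ has no zeros and is unbounded. By Lemma~\ref{lem-Binf}, $\cS_-$ has
no other elements.

If $p=p_S$, then $v,v'$ are bounded near $-\infty$, and $P=E+O(r^2)$ as
$r\to0$. Hence $E_0=P(0+)<0$, and Lemma~\ref{lem-Fow} gives the last assertion.
\end{proof}

\section{Proof of Theorem~\ref{thm-sub}}

In the rest of the paper we only consider equation \eqref{eqF}. We will
repeatedly use the following consequence of the Jordan curve theorem.
\begin{itemize}
\item[(J)] If a nonempty bounded open set $\Omega\subset\R^2$ is disjoint from
a Jordan curve $\Gamma$ and $\partial\Omega\subset\Gamma$, then
$\Omega=\Int\Gamma$.
\end{itemize}

\begin{lemma} \label{lem-cpt}
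If $w$ is a positive solution, then $\rho w'$ is negative and decreasing. The
set $\cN$ of nonnegative solutions, which consists of zero and the positive
solutions, is compact.
\end{lemma}

\begin{proof}
The argument is standard, cf.~\cite{NS86,Q18}. The function $\rho w'$ is
strictly decreasing. If it were nonnegative somewhere, then $w'\geq cr^{1-n}$
near zero, and $w(0+)=-\infty$. Consequently,
$-\rho w'\geq\int_0^r\rho w^p\geq r^nw^p/n$. So $(w^{1-p})'\geq cr$ on $(0,1)$,
and $w(1)\leq C$. Also $w(1)\geq\int_1^2|w'|\geq c|w'(1)|$. Thus the closed set
$\cN$ is bounded.
\end{proof}

\begin{lemma} \label{lem-Finf}
{\rm(i)} The limit $\ell(w)$ exists for every solution, and $\ell$ is one of
two continuous local coordinates near each point of $\R^2$. In particular,
$\ell$ is continuous and open.

{\rm(ii)} For each bounded set $\cK\subset\R^2$ there is $R$ such that, for any
distinct $w,\tilde w\in\cK$, the function $r^\alpha(w-\tilde w)$ has at most
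one zero in $[R,\infty]$, the point $r=\infty$ included.

{\rm(iii)} For each $b\in\R$ there is exactly one solution $Z_b$ with
$r^{n-\alpha}e^{r^2/4}Z_b\to b$ as $r\to\infty$. The map $b\mapsto Z_b$ is a
homeomorphism of $\R$ onto $\ell^{-1}(0)$.
\end{lemma}

\begin{proof}
By \eqref{energy}, there is $M$ such that $|v(s)|\leq M$ for $s\geq0$ and
$w\in\cK$. Put $\omega:=\exp(\beta s+e^{2s}/4)$ and regard $v$ as a function of
$$x:=\int_s^\infty\frac{dt}{\omega(t)}=(2+o(1))r^{2\alpha-n}e^{-r^2/4}.$$
Then $v_{xx}+q(x)f(v)=0$ with $q:=\omega^2$, and
$\int_0xq\,dx=\int^\infty x\omega\,ds<\infty$. Modify $f$ outside
$[-M-1,M+1]$ so that it has a global Lipschitz constant $\Lambda$, and fix a
small $x_0$ with $\Lambda\int_0^{x_0}xq\,dx\leq1/2$.

For $0\leq x_1<x_2\leq x_0$, the Dirichlet Green function of $-d^2/dx^2$ on
$(x_1,x_2)$ satisfies $0\leq\cG(x,y)\leq\min(x,y)$. Hence
$Tv:=\int\cG(\cdot,y)qf(v)\,dy$ is a contraction in the supremum norm, and $Tv$
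tends to zero at both endpoints. A bounded function $v$ is a solution if and
only if $v-Tv$ is affine. So bounded solutions extend continuously to $x=0$,
and the Dirichlet problem on $[x_1,x_2]$ has a unique solution, which depends
continuously on the data. This gives (ii) and the existence of $\ell$. For
Dirichlet data on $[0,x_0]$ close to those of some $w\in\cK$, the modification
of $f$ plays no role, and we obtain a continuous injection from these data to
the plane of solutions. Invariance of domain now yields (i).

On $[0,x_0]$ the map $T$ is also a contraction in the norm $\sup|v|/x$. So
$w\in\cK$ and $\ell(w)=0$ imply $|v|\leq2Mx/x_0$. Then $v_{xx}$ is integrable,
and
\begin{equation} \label{Volt}
v(x)=\frac b2x-\int_0^x(x-y)qf(v)\,dy
\end{equation}
with $|b|\leq C(\cK)$. Conversely, by contraction in the same norm,
\eqref{Volt} has a unique solution for each $b$, which depends continuously on
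$b$ and solves the unmodified equation for small $x$. Thus $b\mapsto Z_b$ is a
continuous proper bijection onto $\ell^{-1}(0)$.
\end{proof}

\begin{lemma} \label{lem-zero}
Let $p<p_S$ and $R_0^2:=4(p+1)\delta/(p-1)$. If
\begin{equation} \label{Pneg}
w(r_0)>0>P(r_0)\quad\hbox{for some }r_0\in(0,R_0),
\end{equation}
then $w$ is positive and unbounded on $(0,r_0]$. Every $w\in\cS_+$ satisfies
\eqref{Pneg}.
\end{lemma}

\begin{proof}
Since $P$ is nondecreasing on $(0,R_0)$, the first assertion follows from
Lemma~\ref{lem-P}. Assume that $w$ is positive and $P\geq0$ on $(0,R_0)$. Then
$\rho w'^2$ is integrable near zero by \eqref{Poh}. As $|\rho w'|$ increases,
$$r^nw'(r)^2\leq C\int_r^{2r}\rho w'^2\to0\quad\hbox{as }r\to0.$$
Hence $\rho w'\to0$, and $w=O(r^{-\nu})$ for every $\nu>(n-2)/2$. Since
$p<p_S$, we can take $\nu<\min(\alpha,n/p)$. The identity
$-\rho w'=\int_0^r\rho g(w)$ gives $w'=O(r^{1-p\nu})$. If $p\nu<2$, then $w$ is
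bounded. Otherwise we can replace $\nu$ by any number greater than
$p\nu-2=\nu-(p-1)(\alpha-\nu)$. After finitely many steps we find that $w$ is
bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-sub}]
If $z''+(\frac{n-1}r+\frac r2)z'+c(r)z=0$, then
\begin{equation} \label{Psi}
\Psi:=r^{n-1}e^{-r^2/4}\bigl(e^{r^2/4}z\bigr)'\quad\hbox{satisfies}\quad
\Psi'=r^{n-1}\Bigl(\frac n2-c\Bigr)z.
\end{equation}
Let $p\leq p_F$, that is, $\alpha\geq n$, and let $z=w$ be a positive solution.
Then $\Psi'<0$. By Lemma~\ref{lem-cpt}, $r^{n-1}w'$ is negative and bounded
near zero, so $r^nw\to0$ and $\Psi(0+)\leq0$. Hence
$(e^{r^2/4}w)'\to-\infty$ as $r\to\infty$, a contradiction.

Let $p_F<p<p_S$. By (HW) and Lemma~\ref{lem-Finf}(iii), $w_{a^*}=Z_{b^*}$ for
some $b^*>0$, and the two arcs forming $\Gamma$ meet only at their endpoints.
So $\Gamma$ is a Jordan curve. We claim that $B:=\{b>0:Z_b>0\}$ equals
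$(0,b^*]$.

By \eqref{Volt}, as $b\to0$ the functions $Z_b/b$ converge in
$C^1_{loc}(0,\infty)$ to a solution $z$ of the above linear equation with
$c=\alpha/2<n/2$. This solution is positive near infinity and has
$\Psi(\infty)=0$. On any interval $(r_1,\infty)$ on which $z>0$, \eqref{Psi}
shows that $\Psi<0$, so $e^{r^2/4}z$ decreases. Therefore $z>0$ and
$\Psi<0<\Psi'$ on $(0,\infty)$. As $\rho z'$ is negative and decreasing, it is
bounded near zero. Hence $r^nz\to0$ and
$r^{n-1}z'\to\Psi(0+)\in(-\infty,0)$ as $r\to0$. Consequently $h:=-rz'/z$
tends to $n-2$, with $h\sim1/|\log r|$ if $n=2$. The function $P$ of $Z_b$ thus
satisfies
$$\lim_{b\to0}\frac{P(r)}{b^2}
=\frac{\rho z^2}r\Bigl(\frac{h^2}2-\frac{nh}{p+1}+O(r^2)\Bigr)
=\frac{\rho z^2h}r\bigl(-\delta+o(1)\bigr)\quad\hbox{as }r\to0.$$
So \eqref{Pneg} holds with a fixed $r_0$ for all small $b>0$. For such $b$,
$Z_b$ has no zeros in $(0,r_0]$ by Lemma~\ref{lem-zero}, none in $[R,\infty)$
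by Lemma~\ref{lem-Finf}(ii) with $\tilde w=0$, and none in $[r_0,R]$ by
convergence. Hence $B$ contains all small $b>0$.

If $b\in B\setminus\{b^*\}$, then $Z_b\in\cS_+$ by (HW), so $Z_b$ satisfies the
open condition \eqref{Pneg}. The same three-interval argument shows that $b$ is
an interior point of $B$. Since $B$ is closed in $(0,\infty)$, and bounded by
Lemmas~\ref{lem-cpt} and \ref{lem-Finf}(iii), the claim follows.

By the claim and (HW), $\Omega:=\cN\setminus\Gamma$ equals
$\{w\in\cS_+:\ell(w)>0\}$. Let $w\in\cS_+$ and let $\tilde w$ be close to $w$,
with $\ell(\tilde w)>0$. Then $\tilde w>0$ on $(0,R]$ by Lemma~\ref{lem-zero}.
Its zeros are simple, so it has an even number of them in $(R,\infty)$, hence
none by Lemma~\ref{lem-Finf}(ii). This shows that $\Omega$ is open. Applied to
$w=Z_b$ with $0<b<b^*$, it also shows that $\Omega\ne\emptyset$, since $\ell$
is open. As $\cN$ is compact, (J) gives $\Omega=\Int\Gamma$.
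\end{proof}

\section{Proof of Theorem~\ref{thm-crit}}

In this section $p=p_S$, so that $\alpha=(n-2)/2$ and
\begin{equation} \label{eqc}
v''+\frac12e^{2s}v'-\alpha^2v+v^p=0,\qquad
E(s)=E_0-\frac12\int_{-\infty}^se^{2t}v'^2\,dt.
\end{equation}
Critical points of a nonconstant positive solution $v$ are nondegenerate, with
$v>L$ at maxima and $v<L$ at minima. Here and below, maxima and minima are
local. A positive solution with $E_0=0$ whose critical points are unbounded
from below will be called a \emph{tower}, and $\cT$ denotes the set of towers.

Let $v_a$ correspond to $w_a$. If $\eps^\alpha=K/a$, then
$\eps^\alpha w_a(\eps r)\to K(1+r^2)^{-\alpha}$ as $a\to\infty$, by continuous
dependence on the coefficients. In other words,
\begin{equation} \label{va}
v_a\bigl(\cdot-\alpha^{-1}\log(a/K)\bigr)\to Q\quad\hbox{in }C^2_{loc}(\R).
\end{equation}

\begin{lemma} \label{lem-dec}
Positive solutions satisfy
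\begin{equation} \label{basic}
E<0,\quad v<Q(0),\quad|v'|<\alpha v,\quad0\leq E_0-E(s)\leq Ce^{2s}.
\end{equation}
The set $\cN$ is the disjoint union of $\cF$, $\cT$ and $\{w_a:a\geq0\}$, and
$\cS_+=\cF\cup\cT$. The set $\cF=\{w\in\cN:E_0<0\}$ is open in $\R^2$.
\end{lemma}

\begin{proof}
If $E_0>0$, then suitable translates of $v$ converge to a solution of
\eqref{eqV} with positive energy, so $v$ changes sign. If $E_0\leq0$ and
$v\not\equiv0$, then $E<0$ everywhere by \eqref{eqc}, so $v$ has no zeros. This
gives \eqref{basic} and the positivity of $w_a$ for $a>0$, since $E_0=0$ for
$w_a$. Together with Lemma~\ref{lem-Fow}, it also gives
$\cF=\{w:E_0<0,\ w(1)>0\}\subset\cS_+$.

Towers are unbounded, because $v_a'>0$ near $-\infty$ for $a>0$. Let $v$ be a
positive solution with $E_0=0$ which is not a tower. Then $v$ is monotone near
$-\infty$, and its limit is an equilibrium of \eqref{eqV} with zero energy,
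that is, zero. So $v'>0$ and $|E|\leq Ce^{2s}v^2$ near $-\infty$, whence
$(v'/v)^2=\alpha^2+O(e^{2s}+v^{p-1})$. It follows that $v$ decays
exponentially, and then that $v'/v-\alpha$ is integrable at $-\infty$. Thus $w$
is bounded.
\end{proof}

\begin{lemma} \label{lem-low}
Let $n\leq6$. If $v$ is a positive solution with $E_0=0$ and $m$ is a minimum
point of $v$, then $w(e^m)\leq C(n)e^{(2-\alpha)m}$. In particular,
$\cT=\emptyset$.
\end{lemma}

\begin{proof}
Put $\eps:=v(m)<L$. Since $\alpha\leq2$, \eqref{basic} gives
$|v'(m-t)|\leq C\min(1,\eps e^{2t})$ for $t\geq0$. Hence
$$c\eps^2\leq-E(m)\leq Ce^{2m}\int_0^\infty e^{-2t}\min(1,\eps e^{2t})^2\,dt
\leq Ce^{2m}\eps,$$
which is the asserted estimate. As $w$ is decreasing, a tower would be bounded.
\end{proof}

In the next lemma the double sign refers to the two sides of a minimum. For
$n\geq6$ set
$$I_\pm:=\frac12\int_{-\infty}^0e^{\pm2\tau}Q'^2\,d\tau,\qquad
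I:=I_++I_-=\frac12\int_\R e^{2\tau}Q'^2\,d\tau.$$

\begin{lemma} \label{lem-neck}
Let $n\geq6$ and let $v=v(s;m,\lambda)$ solve \eqref{eqc} with
$v(m)=2Ke^{-\alpha\lambda}$, $v'(m)=0$. Fix a sign, and let $\lambda\to\infty$
and $\max(m,m\pm\lambda)\to-\infty$. Then $v$ has a first critical point
$s_\pm(m,\lambda)$ on the corresponding side of $m$, and with
$J_\pm(m,\lambda):=|E(s_\pm)-E(m)|$ we have
\begin{equation} \label{neck}
s_\pm=m\pm\lambda+o(1),\qquad\log J_\pm=2(m\pm\lambda)+\log I_\pm+o(1).
\end{equation}
Both remainders are $C^1$ functions of $(m,\lambda)$, and their gradients also
tend to zero.
\end{lemma}

\begin{proof}
Put $s=m\pm(\lambda+\tau)$ and $u(\tau):=v(s;m,\lambda)$ for
$-\lambda\leq\tau\leq1$. Then
$$u''-\alpha^2u=-u^p-\zeta u',\qquad\zeta:=\pm\tfrac12e^{2s},$$
and the $L^1$ and $L^\infty$ norms of $\zeta$ on $(-\lambda,1)$ tend to zero.
The function $H:=\frac12(u'^2+\alpha^2u^2)+|u|^{p+1}/(p+1)$ satisfies
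$H'\leq2(\alpha+|\zeta|)H$. Hence $|u|+|u'|\leq Ce^{\alpha\tau}$ and
$|u|^{p-1}\leq Ce^{2\tau}$.

Let $z$ be one of the following functions of $\tau$:
$$u,\qquad z_1:=(\partial_\lambda v)(s;m,\lambda),\qquad
z_2:=\pm(\partial_mv)(s;m,\lambda).$$
It solves $z''-\alpha^2z=-\nu|u|^{p-1}z-\zeta z'$ with $\nu=1$ or $\nu=p$. The
values of $(z,z')$ at $\tau=-\lambda$ are, respectively,
$$(v(m),0),\qquad(-\alpha v(m),0),\qquad(0,f(v(m))).$$
Gronwall's inequality for $z'^2+\alpha^2z^2$ gives
$|z|+|z'|\leq Ce^{\alpha\tau}$. Set $N[z]:=e^{-\alpha\tau}(z'+\alpha z)$. Since
$N[z]'=e^{-\alpha\tau}(z''-\alpha^2z)$, we get
\begin{equation} \label{Nz}
|N[z](\tau)-N[z](-\lambda)|\leq Ce^{2\tau}+o(1).
\end{equation}

Every subsequential limit of $u$ solves \eqref{eqV} and decays at $-\infty$, so
it is zero or a translate of $Q$ or $-Q$. As
$N[u](-\lambda)=2\alpha K=N[Q](-\infty)$, \eqref{Nz} shows that $u\to Q$ in
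$C^2_{loc}(-\infty,1]$. Every subsequential limit of $z_i$ solves the
linearization of \eqref{eqV} at $Q$ and decays at $-\infty$ with its
derivative. Its Wronskian with $Q'$ vanishes, so it is a multiple of $Q'$. As
$N[z_i](-\lambda)\to-2\alpha^2K=-N[Q'](-\infty)$, we obtain $z_i\to-Q'$. At
fixed $\tau$ we have $\partial_\lambda u=u'+z_1$ and
$\partial_mu=\pm(u'+z_2)$. Thus, with $\nabla=\nabla_{m,\lambda}$,
\begin{equation} \label{grad}
|\nabla u|+|\nabla u'|\leq Ce^{\alpha\tau},\qquad
\nabla u\to0\quad\hbox{in }C^1_{loc}(-\infty,1].
\end{equation}

Fix $R>0$ such that $|u|<L$ on $[-\lambda,-R]$. Since a positive maximum of $u$
must exceed $L$, we have $u'>0$ on $(-\lambda,-R]$. By the convergence to $Q$,
the first zero $\tau_0>-\lambda$ of $u'$ exists and tends to zero. The implicit
function theorem and \eqref{grad} give $\nabla\tau_0\to0$. Finally,
$s_\pm=m\pm(\lambda+\tau_0)$ and
$$e^{-2(m\pm\lambda)}J_\pm
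=\frac12\int_{-\lambda}^{\tau_0}e^{\pm2\tau}u'^2\,d\tau.$$
Since $u'$ vanishes at both endpoints, the gradient of the right-hand side is
$\int_{-\lambda}^{\tau_0}e^{\pm2\tau}u'\nabla u'\,d\tau$. As $\alpha>1$,
dominated convergence shows that the right-hand side tends to $I_\pm$ and its
gradient to zero.
\end{proof}

\begin{lemma} \label{lem-step}
Let $n\geq6$. Consider a sequence of positive solutions $v$ with $E_0\to0$ and
with maxima at points $\sigma\to-\infty$. Then, eventually, $v$ has a first
minimum point $m>\sigma$. If $v(m)=2Ke^{-\alpha\lambda}$, then $m\to-\infty$,
$\lambda\to\infty$, $\sigma=m-\lambda+o(1)$ and
\begin{equation} \label{bal}
(2\alpha^2K^2+o(1))e^{-2\alpha\lambda}=-E(m)=-E_0+(I+o(1))e^{2\sigma}.
\end{equation}
If $n\geq7$, then the next maximum point $\hat\sigma>m$ exists and
$\hat\sigma=m+\lambda+o(1)\to-\infty$. If in addition $E_0=0$ along the
sequence, then
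\begin{equation} \label{rec}
\hat\sigma=\frac\sigma\theta+\frac1\alpha\log\frac{2\alpha^2K^2}I+o(1).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{basic}, $E(\sigma)\to0$, so $v(\sigma+\cdot)\to Q$ in
$C^2_{loc}(\R)$. Dominated convergence gives
\begin{equation} \label{Esig}
-E(\sigma)=-E_0+(I_++o(1))e^{2\sigma}.
\end{equation}
Since $E_0\leq0$ and $\frac12\alpha^2v^2\geq-E$, it follows that
$v\geq ce^\sigma$ on $[\sigma,\infty)$.

Fix $\alpha_1\in(1,\alpha)$, with $\alpha_1>2$ if $n\geq7$, and let
$\eta^{p-1}=\alpha^2-\alpha_1^2$. The function $v$ decreases from $v(\sigma)$
to $\eta$ on an interval $[\sigma,t_0]$ of bounded length. Suppose that it
keeps decreasing on $[t_0,t]$. For $s$ in this interval
$E(s)\geq E(t)\geq F(v(t))$, so
$$v'(s)^2\geq2\bigl(F(v(t))-F(v(s))\bigr)
\geq\alpha_1^2\bigl(v(s)^2-v(t)^2\bigr).$$
Integration gives $\cosh(\alpha_1(t-t_0))\leq\eta/v(t)\leq Ce^{-\sigma}$.
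Therefore $m$ exists, and
$$m\leq(1-1/\alpha_1)\sigma+C,\qquad\lambda\leq-\sigma/\alpha+C.$$
Thus $m\to-\infty$, whence $E(m)\to0$ and $\lambda\to\infty$.
Lemma~\ref{lem-neck} with the lower sign and \eqref{Esig} yield
$\sigma=m-\lambda+o(1)$ and \eqref{bal}. If $n\geq7$, then
$m+\lambda\leq(1-2/\alpha_1)\sigma+C\to-\infty$, so Lemma~\ref{lem-neck} also
applies with the upper sign. Hence $\hat\sigma=\sigma+2\lambda+o(1)$, and
\eqref{rec} follows from \eqref{bal} because $1-2/\alpha=1/\theta$.
\end{proof}

\begin{lemma} \label{lem-uniq}
Let $n\geq7$. Let $v,\tilde v$ be towers with consecutive maximum points
$\sigma_k\searrow-\infty$ and $\tilde\sigma_k\searrow-\infty$. If
$d_k:=\tilde\sigma_k-\sigma_k$ is bounded, then $v=\tilde v$.
\end{lemma}

\begin{proof}
Let $m_k$ be the minimum point of $v$ in $(\sigma_{k+1},\sigma_k)$. Write
$v(m_k)=2Ke^{-\alpha\lambda_k}$, $\xi_k:=(m_k,\lambda_k)$ and
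$e_k:=-E(m_k)=-F(2Ke^{-\alpha\lambda_k})$. By Lemma~\ref{lem-step},
$\lambda_k\to\infty$, $m_k+\lambda_k\to-\infty$ and $e_{k+1}/e_k\to0$.
Moreover,
\begin{equation} \label{chain}
\sigma_k=s_+(\xi_k),\quad\sigma_{k+1}=s_-(\xi_k),\quad
e_k-e_{k+1}=J_+(\xi_{k+1})+J_-(\xi_k).
\end{equation}
The same holds for $\tilde v$. So Lemma~\ref{lem-neck} applies, with both
signs, uniformly on the segments joining $\xi_k$ to $\tilde\xi_k$.

Let $\Delta$ denote the increment of a quantity when $v$ is replaced by
$\tilde v$, and put $D_k:=\sup_{i\geq k}|d_i|$. The mean value theorem gives
$$d_k=\Delta m_k+\Delta\lambda_k+o(|\Delta\xi_k|),\qquad
d_{k+1}=\Delta m_k-\Delta\lambda_k+o(|\Delta\xi_k|).$$
Hence $|\Delta\xi_k|\leq CD_k$ for large $k$, and
$$\Delta\log e_k=-(2\alpha+o(1))\Delta\lambda_k
=-\alpha(d_k-d_{k+1})+o(D_k).$$
Both $\Delta\log J_+(\xi_{k+1})$ and $\Delta\log J_-(\xi_k)$ equal
$2d_{k+1}+o(D_k)$, and $\Delta\log(e_k-e_{k+1})$ lies between them by
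\eqref{chain}. Since $e_{k+1}/e_k\to0$ for both solutions,
$$\Delta\log(1-e_{k+1}/e_k)=o\bigl(|\Delta\log(e_{k+1}/e_k)|\bigr)=o(D_k).$$
Altogether, $-\alpha(d_k-d_{k+1})=2d_{k+1}+o(D_k)$, that is,
$$d_k=d_{k+1}/\theta+o(D_k).$$
Taking suprema we get $D_k\leq(1/\theta+o(1))D_k$. So $D_k=0$ and
$\xi_k=\tilde\xi_k$ for large $k$, which means that $v=\tilde v$.
\end{proof}

\begin{lemma} \label{lem-reg}
Let $n\geq6$. Assume that a sequence of positive solutions $v$, with maxima at
points tending to $-\infty$, converges to $v_b$ for some $b\geq0$. Then $n=6$
and $b\geq2/5$. If $E_0=0$ along the sequence, then $b=2/5$.
\end{lemma}

\begin{proof}
We have $E_0\to0$ and $L=\alpha^\alpha>1$. Fix $s_0<0$ such that $v_b<1$ on
$(-\infty,s_0]$, and let $\sigma$ be the last maximum point of $v$ in this
interval. Then $\sigma\to-\infty$ and Lemma~\ref{lem-step} applies. For
$n\geq7$ it gives $\hat\sigma\to-\infty$, which contradicts the choice of
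$\sigma$.

So $n=6$, $p=\alpha=2$, $K=24$ and $Q=6/\cosh^2$. The substitution
$t=\tanh\tau$ gives
$$I=72\int_{-1}^1(1+t^2)t^2\,dt=\frac{384}5.$$
On $[m,s_0]$ the function $v$ is increasing and smaller than $1$. There
$\chi:=v'+2v$ satisfies $\chi'=2\chi-v^2-\frac12e^{2s}v'$, hence
$$1\leq2-\tfrac12(v+e^{2s})\leq\chi'/\chi\leq2.$$
In particular $\int_m^sv\leq\int_m^s\chi\leq\chi(s)$, and therefore
$$e^{-2s}\chi(s)\leq e^{-2m}\chi(m)
\leq e^{-2s}\chi(s)\exp\bigl(\chi(s)+e^{2s}\bigr),\qquad m\leq s\leq s_0.$$
The middle term equals $4Ke^{-2(m+\lambda)}$. Passing to the limit along the
sequence, and then letting $s\to-\infty$, we find $Ke^{-2(m+\lambda)}\to b$.
Division of \eqref{bal} by $8Ke^{2(m-\lambda)}$ now gives $b\geq I/(8K)=2/5$,
with equality if $E_0=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-crit}]
Assertion (i) follows from Lemmas~\ref{lem-Fow} and \ref{lem-dec}. The set
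$\cF$ is nonempty, open and bounded, and
$\partial\cF\subset\cT\cup\{w_a:a\geq0\}$. For $w\in\cF\setminus\{U_*\}$, the
function $v$ is asymptotic to a nonconstant periodic function, so its maximum
points are unbounded from below. Hence Lemmas~\ref{lem-low} and \ref{lem-reg}
give
\begin{equation} \label{bdry}
\partial\cF\subset\{w_a:a\geq a_0\}\quad\hbox{if }n\leq6,\qquad
\partial\cF\subset\cT\quad\hbox{if }n\geq7.
\end{equation}

(ii) Every limit point of $w_a$ as $a\to\infty$ lies in the compact set $\cN$
and has $E_0=0$. Since $\cT=\emptyset$, it equals $w_b$ for some $b\geq0$. If
$n=6$, then $b=2/5$ by \eqref{va} and Lemma~\ref{lem-reg}. Let $n\leq5$ and
suppose that $b>0$. Then $v_b'>0$ near $-\infty$. In view of \eqref{va}, along
the converging sequence the functions $v_a$ have minima at points
$m\to-\infty$. Lemma~\ref{lem-low} gives $w_a(1)\leq w_a(e^m)\to0$, a
contradiction. Thus $w_a\to w_{a_0}$ in both cases. As $a\mapsto w_a$ is
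continuous and injective, $\Gamma$ is a Jordan curve, and we conclude by
\eqref{bdry} and (J).

(iii) Since \eqref{rec} holds along arbitrary sequences, there are $S,C_0>0$
with the following property.
\begin{itemize}
\item[(R)] If a positive solution with $E_0=0$ has a maximum at
$\sigma\leq-S$, then its next maximum point $\hat\sigma$ exists and
$|\hat\sigma-\sigma/\theta|\leq C_0$.
\end{itemize}
For the consecutive maximum points $\sigma_k\searrow-\infty$ of a tower this
gives $|\theta^{-k}\sigma_k-\theta^{-k-1}\sigma_{k+1}|\leq C_0\theta^{-k}$ for
large $k$. Hence there is a number $A$ such that
\begin{equation} \label{index}
|\sigma_k+A\theta^k|\leq C_1:=C_0\theta/(\theta-1)\quad\hbox{for large }k,
\end{equation}
and $A>0$ because $\sigma_k\to-\infty$. We call $A$ an \emph{index} of the
tower. Since the numbering of the $\sigma_k$ is unique up to a shift, the
indices of this tower are exactly the numbers $A\theta^i$, $i\in{\mathbb Z}$.
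By Lemma~\ref{lem-uniq}, there is at most one tower with a given index.

We claim the following. \emph{Let $A_j\to A>0$, let $k_j\to\infty$ be integers,
and let $v^j$ be positive solutions with $E_0=0$ which have maxima at points
$-A_j\theta^{k_j}+O(1)$. Then $v^j$ converges to a tower with index $A$.}

Let $C_2\geq C_1$ bound the term $O(1)$, and fix $k_0$ with
$A_j\theta^{k_0}\geq S+C_2$ for all large $j$. As $C_2/\theta+C_0\leq C_2$,
repeated use of (R) shows that $v^j$ has consecutive maximum points
$\sigma_k^j$ with $|\sigma_k^j+A_j\theta^k|\leq C_2$ for $k_0\leq k\leq k_j$.
By Lemma~\ref{lem-cpt}, each subsequence has a further subsequence along which
$v^j\to v$ and $\sigma_k^j\to\sigma_k$ for all $k\geq k_0$. The limit is
nonnegative and satisfies $E_0=0$, $v'(\sigma_k)=0$ and $v(\sigma_k)\geq L$. So
it is a tower with maxima at the points $\sigma_k$. For large $k$ these are
distinct, and they are consecutive because nondegenerate maxima persist under
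perturbation. Thus $v$ has index $A$, and the uniqueness of such a tower proves
the claim.

By \eqref{va}, the claim applies to $v_{a_j}$ whenever
$\log a_j=\alpha A_j\theta^{k_j}$. Hence $W_a$ exists and is the tower with
index $\alpha^{-1}\log a$. It follows that $\Gamma=\cT$, and that $W_a=W_b$
exactly under the stated condition. Any sequence $a_j\to\infty$ can be written
in the above form with $A_j\in[1,\theta]$, so $\Gamma$ is the set of all limit
points of $w_a$. By \eqref{index}, the claim also applies to $W_{a_j}$ with
$a_j\to a>1$, and shows that $a\mapsto W_a$ is continuous. Therefore $\Gamma$
is a Jordan curve, and $\cF=\Int\Gamma$ by \eqref{bdry} and (J). The
description of $W_a$ near $r=0$ follows from Lemma~\ref{lem-step} and the first
line of its proof, with $r_k=e^{\sigma_k}$.
\end{proof}

\section{Proof of Theorem~\ref{thm-trace}}

By Lemma~\ref{lem-Finf}(i), $\ell(\Int\Gamma)$ is an open interval, and each of
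its points has uncountably many preimages in $\Int\Gamma$. Its closure is
$\ell(\Gamma\cup\Int\Gamma)$, so its endpoints are attained on $\Gamma$ and
$$\ell(\Int\Gamma)=(\ell_-,\ell_+).$$
If $p<p_S$, or $p=p_S$ and $n\leq5$, then $\Gamma$ consists of all bounded
nonnegative solutions and of solutions with $\ell=0$. Hence $\ell_-=0$,
$\ell_+=L^*$, and the assertion follows from Theorems~\ref{thm-sub} and
\ref{thm-crit}(ii).

Let $p=p_S$ and $n\geq6$. Every positive solution has $\ell>0$, since
$\frac12\alpha^2v(s)^2\geq-E(0)>0$ for $s\geq0$. As $0\notin\Gamma$ and
$U_*\in\Int\Gamma$, we get $0<\ell_-<L<\ell_+$.

Let $n=6$ and $0<a<2/5$. We apply \eqref{Psi} to $z:=w_{2/5}-w_a$, for which
$c=1+w_a+w_{2/5}<3$, $z(0)>0$ and $\Psi(0)=0$. It shows that $e^{r^2/4}z$
increases as long as $z>0$. So $z>0$ everywhere and
$\ell(w_a)\leq\ell(w_{2/5})$. Consequently $\ell_+=L^*$.

Finally, let $n\geq7$. Theorem~\ref{thm-crit}(iii) gives
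$\ell(\cS_+)=[\ell_-,\ell_+]$ and
$$\liminf_{a\to\infty}\ell(w_a)=\ell_-,\qquad
\limsup_{a\to\infty}\ell(w_a)=\ell_+.$$
So the continuous function $a\mapsto\ell(w_a)$ takes each value in
$(\ell_-,\ell_+)$ infinitely many times.

It remains to prove that $\ell_+<L^*$. Choose a tower $w$ with
$\ell(w)=\ell_+$. Since $w(0+)=\infty$, we have $w_a<w$ near $r=0$, locally
uniformly in $a$. On the other hand, if $a$ is large and
$-\alpha^{-1}\log(a/K)$ is a minimum point of $v$, then $v_a>L>v$ at that point
by \eqref{va}. Hence
$$\bar a:=\inf\{a\geq0:w_a-w\hbox{ has a zero in }(0,\infty)\}<\infty.$$
We have $w_{\bar a}\leq w$, and so $w_{\bar a}<w$, because distinct solutions
cannot touch. Take $a_j\to\bar a$ such that $w_{a_j}-w$ has a zero, and let
$r_j$ be its first zero. Then $r_j\to\infty$, and $w_{a_j}-w$ changes sign from
negative to positive at $r_j$. By Lemma~\ref{lem-Finf}(ii), for large $j$ the
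function $r^\alpha(w_{a_j}-w)$ has no zero in $(r_j,\infty]$. Therefore
$L^*\geq\ell(w_{a_j})>\ell(w)=\ell_+$. \qed

\begin{thebibliography}{99}

\bibitem{CDNW} T. Cazenave, F. Dickstein, I. Naumkin and F.B. Weissler,
Sign-changing solutions of the nonlinear heat equation with persistent
singularities, arXiv:2006.15944.

\bibitem{CL99} C.-C. Chen and C.-S. Lin,
On the asymptotic symmetry of singular solutions of the scalar curvature
equations, \textit{Math. Ann.} \textbf{313} (1999), 229--245.

\bibitem{CRV} F.C. C\^{\i}rstea, F. Robert and J. V\'etois,
Examples of sharp asymptotic profiles of singular solutions to an elliptic
equation with a sign-changing non-linearity, arXiv:1801.00367.

\bibitem{dPMW} M. del Pino, M. Musso and J. Wei,
Existence and stability of infinite time bubble towers in the energy critical
heat equation, arXiv:1905.13500.

\bibitem{DH98} C. Dohmen and M. Hirose,
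Structure of positive radial solutions to the Haraux--Weissler equation,
\textit{Nonlinear Anal.} \textbf{33} (1998), 51--69.

\bibitem{Fow31} R.H. Fowler,
Further studies of Emden's and similar differential equations,
\textit{Quart. J. Math.} \textbf{2} (1931), 259--288.

\bibitem{GK85} Y. Giga and R.V. Kohn,
Asymptotically self-similar blow-up of semilinear heat equations,
\textit{Comm. Pure Appl. Math.} \textbf{38} (1985), 297--319.

\bibitem{GuK95} M. Guedda and M. Kirane,
A note on singularities in semilinear problems,
\textit{Trans. Amer. Math. Soc.} \textbf{347} (1995), 3595--3603.

\bibitem{HW82} A. Haraux and F.B. Weissler,
Non-uniqueness for a semilinear initial value problem,
\textit{Indiana Univ. Math. J.} \textbf{31} (1982), 167--189.

\bibitem{HTZ} K. Hisa, J. Takahashi and E. Zhanpeisov,
Infinite time blow-up and slow decay for the six dimensional energy-critical
heat equation with self-similarly decaying initial data, arXiv:2604.20396.

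\bibitem{Mi09} N. Mizoguchi,
Nonexistence of backward self-similar blowup solutions to a supercritical
semilinear heat equation,
\textit{J. Funct. Anal.} \textbf{257} (2009), 2911--2937.

\bibitem{Mi10} N. Mizoguchi,
On backward self-similar blow-up solutions to a supercritical semilinear heat
equation, \textit{Proc. Roy. Soc. Edinburgh Sect. A} \textbf{140} (2010),
821--831.

\bibitem{Nai08} Y. Naito,
Self-similar solutions for a semilinear heat equation with critical Sobolev
exponent, \textit{Indiana Univ. Math. J.} \textbf{57} (2008), 1283--1315.

\bibitem{Nai12} Y. Naito,
The role of forward self-similar solutions in the Cauchy problem for semilinear
heat equations, \textit{J. Differential Equations} \textbf{253} (2012),
3029--3060.

\bibitem{Nai26} Y. Naito,
Existence of infinitely many singular self-similar solutions for the semilinear
heat equation, arXiv:2609.36821.

\bibitem{NS86} W.-M. Ni and J. Serrin,
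Nonexistence theorems for singular solutions of quasilinear partial
differential equations,
\textit{Comm. Pure Appl. Math.} \textbf{39} (1986), 379--399.

\bibitem{Q18} P. Quittner,
Uniqueness of singular self-similar solutions of a semilinear parabolic
equation, \textit{Differential Integral Equations} \textbf{31} (2018),
881--892; arXiv:1605.07394.

\bibitem{QS} P. Quittner and Ph. Souplet,
\textit{Superlinear parabolic problems. Blow-up, global existence and steady
states}, 2nd ed., Birkh\"auser, 2019.

\bibitem{Sat11} S. Sato,
A singular solution with smooth initial data for a semilinear parabolic
equation, \textit{Nonlinear Anal.} \textbf{74} (2011), 1383--1392.

\bibitem{SY11} S. Sato and E. Yanagida,
Singular backward self-similar solutions of a semilinear parabolic equation,
\textit{Discrete Contin. Dyn. Syst. Ser. S} \textbf{4} (2011), 897--906.

\bibitem{XY26} M. Xu and H. Yang,
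On the structure of isolated singularities for semilinear elliptic equations,
arXiv:2608.08573.

\bibitem{Yan96} E. Yanagida,
Uniqueness of rapidly decaying solutions to the Haraux--Weissler equation,
\textit{J. Differential Equations} \textbf{127} (1996), 561--570.

\end{thebibliography}

\end{document}
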